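\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\w}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\Nic}{\mathfrak B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
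\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\FP}{FPdim}

\begin{document}

\title[Pointed Hopf algebras and Drinfel'd doubles]{Two-Parameter Quantum Groups, Pointed Hopf Algebras, and Drinfel'd Doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37, 16T05, 18M15}

\begin{abstract}
We determine, in characteristic zero, which finite-dimensional pointed Hopf algebras are Drinfel'd doubles, which become doubles after a twist in the group algebra, and which have a Drinfel'd center as their module category. At all roots of unity $r\neq s$, the restricted two-parameter quantum group of $\fgl_n$ is a double, and that of $\fsl_n$ is a twist of a double exactly when it has an $R$-matrix. An example shows that twists outside the group algebra can produce further doubles.
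\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the finite-dimensional quotients $\fu_{r,s}(\fgl_n)$ and $\fu_{r,s}(\fsl_n)$ of the two-parameter quantum groups at roots of unity, and about the larger class of finite-dimensional pointed Hopf algebras. Benkart and Witherspoon \cite[Thm.~2.7]{BW1} realized $U_{r,s}(\fgl_n)$ and $U_{r,s}(\fsl_n)$ as doubles with respect to a Hopf pairing, which may be degenerate. Suppose $r=\theta^y$ and $s=\theta^z$ generate the group of $\ell$th roots of unity, with $\theta$ primitive. In \cite{BW2} they proved that $\fu_{r,s}(\fsl_n)$ is a double $D(K)=K\ot K^*$ in Drinfel'd's original sense, provided $rs^{-1}$ has order $\ell$ and $y^{n-1}-y^{n-2}z+\dots+(-z)^{n-1}$ is prime to $\ell$.

We treat all roots of unity $r\ne s$. The condition of coprimality is necessary and sufficient for $\fu_{r,s}(\fsl_n)$ to be the double of any Hopf algebra whatever. When it fails, $\fu_{r,s}(\fsl_n)$ is still a twist of the double of its Borel subalgebra, unless it has no $R$-matrix at all, and we list the parameters for which the latter happens (Corollary \ref{sln}). Corresponding criteria hold in every type and for any number of parameters (Theorem \ref{multi}). For $\fgl_n$ no condition is needed (Theorem \ref{gln}).

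These results are part of a classification. Every factorizable pointed Hopf algebra is a small quantum group built from a finite abelian group $X$, a bicharacter $\beta$ on $X$, and a family of simple roots in $X$ (Theorem \ref{fact}). Our main result, Theorem \ref{main}, says that it is a double if and only if $X$ is the direct sum of the left and right radicals of $\beta$; that it becomes a double after a twist in the group algebra if and only if the quadratic form $\beta(\la,\la)$ is hyperbolic; and that its module category is a Drinfel'd center if and only if this form has a Lagrangian subgroup. For instance, if $\fg$ has odd rank, the modules for Lusztig's $\fu_q(\fg)$ form a center exactly when the order of $q$ is a square (Corollary \ref{lusztig}).

Sufficient conditions like that of \cite{BW2} were found for other types by Hu and Wang \cite{HW1,HW2}. Etingof and Gelaki \cite{EG} showed that $\fu_q(\fg)$ is a twist of the double of a quasi-Hopf algebra when the order of $q$ is a square, and our Lemma \ref{split} follows their splitting of the double of the Borel subalgebra. The construction of $R$-matrices from bicharacters, and their factorizability, are studied by Lentner and Ohrmann \cite{LO} and Laugwitz and Walton \cite{LW}, so the new part of Theorem \ref{fact} is that there are no other examples. Its first step, the passage to the double of a bosonized Nichols algebra, rests on Radford \cite{R} and Angiono \cite{An}. Gelaki \cite{G} used such a reduction for triangular Hopf algebras, as we recall Masuoka did for minimal quasitriangular ones, and we claim no novelty for it. Twisting by bicharacters goes back to Reshetikhin \cite{Re} (see also \cite{BPW}). The argument with commutative algebras in Section 4 belongs to the theory of Witt equivalence developed by Shimizu and Yadav \cite{SY1,SY2} and Ostrik and Utiralova \cite{OU}; we write out the case we need.

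It is natural to expect that the hyperbolic condition also decides whether an \emph{arbitrary} twist can produce the double of a Hopf algebra. In Section 6 we disprove this, and show that no condition on $(X,\beta)$ alone can decide it. For the two-parameter quantum groups the question of arbitrary twists is settled in Section 5, but for general pointed Hopf algebras we do not have an exact criterion.

The field $\K$ is algebraically closed of characteristic zero. From now on, all Hopf algebras and modules are finite-dimensional.

\section{Preliminaries}

Let $G$ be a finite abelian group, and let $X$ be its character group, written additively. We identify $G$ with the character group of $X$. A function $\beta$ on $X\times X$ is identified with the element of $\K G\ot\K G$ on which $\la\ot\mu$ takes the value $\beta(\la,\mu)$. If $\beta$ is a bicharacter, then $\beta(\la,\cdot)$ and $\beta(\cdot,\la)$ lie in $G$, and we put
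\[
Q(\la)=\beta(\la,\la),\qquad
\langle\la,\mu\rangle=\beta(\la,\mu)\beta(\mu,\la)=\frac{Q(\la+\mu)}{Q(\la)Q(\mu)}.
\]
The form $Q$ is \emph{nondegenerate} if $\langle\,,\rangle$ is. In that case a subgroup $\Lambda$ is \emph{Lagrangian} if $Q=1$ on $\Lambda$ and $|\Lambda|^2=|X|$, and $Q$ is \emph{hyperbolic} if $X$ is the direct sum of two Lagrangian subgroups.

A \emph{datum} $\cD$ consists of $G$ and finitely many $\w_i,\w_i'\in G$ and $\al_i\in X$ such that
\begin{equation}\label{qij}
q_{ij}:=\al_j(\w_i)=\al_i(\w_j')^{-1},
\end{equation}
subject to the following finiteness condition. Let $V$ be the Yetter--Drinfel'd module over $G$ with basis elements $e_i$ of degree $\w_i$ and weight $\al_i$. Its Nichols algebra $\Nic(V)$ is the quotient of $T(V)$ by the largest coideal contained in $\bigoplus_{k\ge2}V^{\ot k}$ (see \cite{AS}). We require that $N=\dim\Nic(V)$ be finite. This forces $q_{ii}\neq1$, so $\al_i\ne0$. Let $V'$ have basis elements $\bar f_i$ of degree $(\w_i')^{-1}$ and weight $-\al_i$. The datum is \emph{connected} if the graph joining $i$ and $j$ whenever $q_{ij}q_{ji}\ne1$ is connected.

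The Hopf algebra $u(\cD)$ is generated by the group $G$ and elements $e_i,f_i$, with relations
\begin{itemize}
\item[(R1)] $ge_ig^{-1}=\al_i(g)e_i$ \ and \ $gf_ig^{-1}=\al_i(g)^{-1}f_i$ \ for $g\in G$,
\item[(R2)] $[e_i,f_j]=\delta_{i,j}(\w_i-\w_i')$,
\item[(R3)] the relations of $\Nic(V)$ among the $e_i$, and of $\Nic(V')$ among the $\bar f_i=f_i(\w_i')^{-1}$.
\end{itemize}
The elements of $G$ are group-like, $\Delta(e_i)=e_i\ot1+\w_i\ot e_i$, and $\Delta(f_i)=1\ot f_i+f_i\ot\w_i'$. We write $\fb$ and $\fb'$ for the subalgebras generated by $G$ together with the $e_i$ and the $f_i$, respectively. There is a grading with $\deg e_i=1=-\deg f_i$.

Call $x$ \emph{$g$-primitive} if $\Delta(x)=x\ot1+g\ot x$. Weights of elements of a Hopf algebra refer to conjugation by $G$. We use these standard facts (see \cite[\S\S3, 5]{Ma}). Multiplication $\Nic(V)\ot\K G\ot\Nic(V')\to u(\cD)$ is bijective, and $\dim u(\cD)=N^2|G|$. The Hopf algebra $u(\cD)$ is pointed with group $G$. Its $g$-primitive elements are spanned by $1-g$, the $e_i$ with $\w_i=g$, and the $\bar f_i$ with $(\w_i')^{-1}=g$.

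An \emph{$R$-matrix} of a Hopf algebra $H$ is an invertible $R\in H\ot H$ with $R\Delta(h)=\Delta^{\rm op}(h)R$, $(\Delta\ot1)(R)=R_{13}R_{23}$, and $(1\ot\Delta)(R)=R_{13}R_{12}$. Then $R_{21}^{-1}$ is an $R$-matrix too. The double $D(K)$ contains $K$ and $(K^*)^{\rm coop}$, and its $R$-matrix is the canonical element of $K\ot K^*$. Let $H^+$ and $H^-$ be the smallest subspaces with $R\in H^+\ot H^-$. By \cite{R}, they are Hopf subalgebras, $H^-\cong((H^+)^*)^{\rm coop}$, and multiplication gives a map of quasitriangular Hopf algebras
\begin{equation}\label{radford}
\phi:D(H^+)\to H
\end{equation}
with image $H^+H^-=H^-H^+$. Thus $(H,R)$ is a Drinfel'd double if and only if $\phi$ is bijective.

The pair $(H,R)$ is \emph{factorizable} if $p\mapsto(p\ot1)(R_{21}R)$ is a bijection $H^*\to H$. In that case $\phi$ is onto. Factorizability holds if and only if the braided category $\Rep H$ has trivial M\"uger center \cite{Sh}. The Drinfel'd center $\cZ(\cA)$ of any finite tensor category has this property, and $\cZ(\Rep K)=\Rep D(K)$ (see \cite{EGNO}). A twist $J$ of $H$ gives a Hopf algebra $H^J$ with coproduct $J\Delta(\cdot)J^{-1}$, $R$-matrix $R^J=J_{21}RJ^{-1}$, and the same braided module category.

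\section{$R$-matrices and twists}

A bicharacter $\beta$ on $X$ is \emph{adapted} to $\cD$ if for all $i$,
\begin{equation}\label{adapted}
\w_i=\beta(\cdot,\al_i)^{-1}\qquad\text{and}\qquad \w_i'=\beta(\al_i,\cdot).
\end{equation}
The datum is then determined by $X$, $\beta$, and $\al=(\al_i)$, and we write $u(X,\beta,\al)$ for $u(\cD)$.

The basic example is the finite form of \cite[Thm.~2.7]{BW1}, which is well known (see \cite{H}). Let $\Gamma$ be a finite abelian group and $K=\Nic(V)\#\K\Gamma$, where $e_i\in V$ has degree $g_i$ and weight $\chi_i$. Let $f_i\in K^*$ vanish outside degree one, with $f_i(e_jg)=-\delta_{i,j}$. Then $D(K)=u(\tilde X,\tilde\beta,\tilde\al)$, where
\begin{equation}\label{double}
\tilde X=\hat\Gamma\times\Gamma,\qquad
\tilde\beta\big((\chi,g),(\chi',g')\big)=\chi(g'),\qquad
\tilde\al_i=(\chi_i,g_i^{-1}).
\end{equation}
Here $\w_i=g_i$ and $\w_i'=\chi_i$. Choose a homogeneous basis $\{u_k\}$ of $\Nic(V)$, and define $v_k\in K^*$ by $v_k(u_lg)=\delta_{k,l}$. The $v_k$ are a basis of the subalgebra generated by the $f_i$. The $R$-matrix of $D(K)$ is $\Theta\tilde\beta$, where
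\[
\Theta=\sum_k u_k\ot v_k=1\ot1-\sum_i e_i\ot f_i+\cdots.
\]
As an expression in the $e_i$ and $f_i$, $\Theta$ depends only on $(q_{ij})$. So in any $u(X,\beta,\al)$ we may define $R_\beta=\Theta\beta$ (compare \cite[\S4]{BW1}).

Suppose $X$ is a subgroup of $\tilde X$ containing the $\tilde\al_i$, and $\beta$ is the restriction of $\tilde\beta$. Restriction of characters gives a surjective Hopf algebra map
\begin{equation}\label{restrict}
u(\tilde X,\tilde\beta,\tilde\al)\to u(X,\beta,\tilde\al),\qquad R_{\tilde\beta}\mapsto R_\beta.
\end{equation}
Its kernel is generated by the elements $h-1$, where $h$ is group-like and trivial on $X$.

\begin{lemma}\label{split}
The element $R_\beta$ is an $R$-matrix of $H=u(X,\beta,\al)$. If $Q$ is nondegenerate, there is a braided equivalence
\[
\cZ(\Rep\fb)\simeq\Rep H\boxtimes\cP.
\]
Here $\cP$ is semisimple, and its simple objects are the one-dimensional $\fb$-modules $\K_\nu$ $(\nu\in X)$, with half-braiding $m\ot t\mapsto\beta(\nu,\wt m)^{-1}t\ot m$. In particular, $(H,R_\beta)$ is factorizable.
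\end{lemma}

\begin{proof}
Apply \eqref{double} to $K=\fb$, so that $\tilde X=X\times G$. Define embeddings of $X$ in $\tilde X$ by
\[
\iota(\la)=(\la,\beta(\cdot,\la)),\qquad \kappa(\nu)=(\nu,\beta(\nu,\cdot)^{-1}).
\]
Then $\tilde\beta(\iota\la,\iota\mu)=\beta(\la,\mu)$ and $\iota(\al_i)=\tilde\al_i$. By \eqref{restrict}, $R_\beta$ is an $R$-matrix, and $\Rep H$ consists of the $D(\fb)$-modules with weights in $\iota(X)$.

The subgroups $\iota(X)$ and $\kappa(X)$ are orthogonal. Hence $\kappa(\nu)$ agrees on the group-like elements $\w_i$ and $\w_i'$ of $D(\fb)$, and defines a one-dimensional module $\K_\nu$ killed by all $e_i$ and $f_i$. The $R$-matrix acts on $M\ot\K_\nu$ and $\K_\nu\ot M$ through $\tilde\beta$. This gives the half-braiding and shows that $\K_\nu$ centralizes $\Rep H$. If $Q$ is nondegenerate, then $\tilde X=\iota(X)\oplus\kappa(X)$. Sorting weights by cosets of $\iota(X)$, we write any $D(\fb)$-module uniquely as $\bigoplus_\nu M_\nu\ot\K_\nu$ with $M_\nu\in\Rep H$. This is the equivalence. An object in the M\"uger center of $\Rep H$ lies in that of $\cZ(\Rep\fb)$, and so is trivial.
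\end{proof}

Any bicharacter $J$ on $X$ is a twist. Put $\beta^J(\la,\mu)=\beta(\la,\mu)J(\mu,\la)J(\la,\mu)^{-1}$. Every alternating bicharacter has the form $J(\mu,\la)J(\la,\mu)^{-1}$, so the $\beta^J$ are exactly the bicharacters with the same quadratic form as $\beta$.

\begin{lemma}\label{twist}
$\big(u(X,\beta,\al)^J,R_\beta^J\big)$ is isomorphic to $\big(u(X,\beta^J,\al),R_{\beta^J}\big)$.
\end{lemma}

\begin{proof}
Let $g_i=J(\al_i,\cdot)$ and $h_i=J(\cdot,\al_i)$, and set
\[
\check e_i=e_ig_i^{-1},\qquad \check f_i=h_if_i,\qquad
\check\w_i=\w_ih_ig_i^{-1},\qquad \check\w_i'=\w_i'h_ig_i^{-1}.
\]
The last two are the elements that \eqref{adapted} attaches to $\beta^J$. Since $\al_j(g_i)=\al_i(h_j)$, these elements satisfy (R1) and (R2). Conjugation by $J$ sends $e_i\ot1$ to $e_i\ot g_i$ and $1\ot e_i$ to $h_i\ot e_i$, and it introduces the inverse factors for $f_i$. This gives the required coproducts. Conjugation by $J$ does not affect the injectivity of the homogeneous components of $\Delta$. So $\fb^J$ and $(\fb')^J$ are coradically graded and generated in degrees $0$ and $\pm1$, that is, they are bosonized Nichols algebras. Thus (R3) holds, and comparing dimensions we obtain an isomorphism of Hopf algebras.

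Finally, $R_\beta^J=(J_{21}\Theta J_{21}^{-1})\beta^J$ and $J_{21}(e_i\ot f_i)J_{21}^{-1}=\check e_i\ot\check f_i$. So the algebra maps $(\fb^J)^*\to\fb'$, $p\mapsto(p\ot1)(R)$, given by $R=R^J_\beta$ and $R=R_{\beta^J}$ agree on functionals supported in degrees $0$ and $1$. These generate $(\fb^J)^*$, and the two $R$-matrices coincide.
\end{proof}

\section{Factorizable pointed Hopf algebras}

Angiono's theorem \cite{An} states that a finite-dimensional pointed Hopf algebra over $\K$ with abelian group of group-like elements is generated by group-like and skew-primitive elements. We also use that a Hopf algebra map out of a pointed Hopf algebra is injective if it is injective on the $g$-primitive elements for each $g$, and that a surjection of pointed coalgebras is onto on group-like elements \cite[Ch.~5]{M}.

\begin{lemma}\label{basic}
If $K$ and $K^*$ are pointed, then $\Gamma=G(K)$ is abelian, $K=\K\Gamma\oplus\rad K$, and $K\cong\Nic(V)\#\K\Gamma$ for some $V$.
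\end{lemma}

\begin{proof}
Let $\Gamma'=G(K^*)$. The Hopf algebra map $K\to(\K\Gamma')^*$ has kernel $\rad K$, so it is injective on the semisimple algebra $\K\Gamma$. Hence $\Gamma$ is abelian and $|\Gamma|\le|\Gamma'|$. By symmetry equality holds, and $K=\K\Gamma\oplus\rad K$. Therefore $K=B\#\K\Gamma$ and $K^*=B^*\#\K\Gamma'$, where $B$ and $B^*$ are braided Hopf algebras with one-dimensional coradicals. By Angiono's theorem, $B$ and $B^*$ are generated by their spaces of primitive elements, $V$ and $W$.

Let $\mathfrak m$ be the augmentation ideal of $B$, and suppose $v\in V\cap\mathfrak m^2$. Then $v$ is killed by $W$, since $v\in\mathfrak m^2$. It is killed by the counit and by products of two or more elements of $W$, since it is primitive. Thus $v=0$. It follows that the kernel of $T(V)\to B$ is a coideal contained in $\bigoplus_{k\ge2}V^{\ot k}$. The resulting surjection $B\to\Nic(V)$ is injective on primitive elements, and so is bijective.
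\end{proof}

\begin{theorem}\label{fact}
A pointed quasitriangular Hopf algebra $(H,R)$ is factorizable if and only if it is isomorphic to some $(u(X,\beta,\al),R_\beta)$ with $Q$ nondegenerate. In particular, its group of group-like elements is then abelian.
\end{theorem}

\begin{proof}
Lemma \ref{split} gives one direction. Assume $(H,R)$ is factorizable. Both $H^+$ and $H^-$ are pointed, so Lemma \ref{basic} applies to $K=H^+$. Thus \eqref{radford} is a surjection $\phi:u(\tilde X,\tilde\beta,\tilde\al)\to H$, which is injective on $K$ and on $K^*$. It maps the group-like elements onto $G=G(H)$. Hence $G$ is abelian, and its character group $X$ is a subgroup of $\tilde X$. If $h$ is group-like and $\phi(h)=1$, then $\phi(e_i)=\phi(he_ih^{-1})=\tilde\al_i(h)\phi(e_i)$, so $\tilde\al_i(h)=1$. Therefore $\al_i:=\tilde\al_i$ lies in $X$. By \eqref{restrict}, $\phi$ induces a surjection
\[
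\psi:u=u(X,\beta,\al)\to H,\qquad R_\beta\mapsto R,
\]
which is injective on each of $\K G$, $V$, and $V'$.

Suppose $\psi$ factors through a Hopf algebra quotient $\bar u$ of $u$, and $\bar u\to H$ is not injective. Its kernel contains a nonzero $g$-primitive element $x$, which we may take to have a weight $\gamma$. We claim $\gamma\neq0$. Otherwise $x$ and $G$ generate a commutative Hopf algebra. It is cosemisimple, as the characteristic is zero, and pointed, so it equals $\K G$. But the kernel meets $\K G$ trivially, and the claim follows. Consequently every algebra map $\bar u\to\K$ kills $x$, and factors through the smaller Hopf algebra $\bar u/(x)$. By induction, \emph{every algebra map $u\to\K$ factors through $H$}.

Now let $\nu$ be in the radical of $\langle\,,\rangle$. By \eqref{adapted}, $\nu(\w_i)=\nu(\w_i')$, so $\nu$ extends to an algebra map $u\to\K$ killing the $e_i$ and $f_i$. Viewing it as an element of $H^*$, we have
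\[
(\nu\ot1)(R_{21}R)=\langle\nu,\cdot\rangle=1=(\varepsilon\ot1)(R_{21}R).
\]
Factorizability gives $\nu=0$. Thus $Q$ is nondegenerate.

If $\psi$ were not injective, its kernel would contain a nonzero $g$-primitive element of weight $\gamma\ne0$. This has the form $v+v'$ with $v\in V$ and $v'\in V'$, and both summands are nonzero. So there are $i,j$ with $\al_i=\gamma=-\al_j$ and $\w_i=g=(\w_j')^{-1}$. Then \eqref{adapted} gives $\beta(\cdot,\gamma)^{-1}=g=\beta(\gamma,\cdot)$, and $\gamma$ is in the radical of $\langle\,,\rangle$, a contradiction.
\end{proof}

Next we consider arbitrary $R$-matrices $R$ of $H=u(\cD)$. As $R$ commutes with each $g\ot g$, the group $G$ normalizes $H^\pm$ and its radical. By Lemma \ref{basic}, the Hopf subalgebra $\fh^\pm=\K G\cdot H^\pm$ is the direct sum of $\K G$ and a nilpotent ideal. So each $\la\in X$ extends uniquely to an algebra map $\fh^\pm\to\K$, and these afford all the simple $\fh^\pm$-modules. The \emph{Cartan part} of $R$ is the bicharacter $\beta(\la,\mu)=(\la\ot\mu)(R)$. The axioms for $R$ show that $(\la\ot1)(R)$ and $(1\ot\mu)(R)$ are group-like, so
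\begin{equation}\label{cartan}
(\la\ot1)(R)=\beta(\la,\cdot)\in H^-,\qquad (1\ot\mu)(R)=\beta(\cdot,\mu)\in H^+.
\end{equation}
The Cartan part of $R_\beta$ is $\beta$. Replacing $R$ by $R_{21}^{-1}$ interchanges $H^+$ and $H^-$, and replaces $\beta(\la,\mu)$ by $\beta(\mu,\la)^{-1}$.

\begin{proposition}\label{anyR}
Assume $\cD$ is connected and $\w_i\ne\w_i'$ for all $i$. If $R$ is an $R$-matrix of $u(\cD)$, then the Cartan part of $R$ or of $R_{21}^{-1}$ is adapted to $\cD$.
\end{proposition}

\begin{proof}
Let $x\ne0$ be $g$-primitive of weight $\gamma\neq0$. Then
\begin{equation}\label{Rx}
R(x\ot1+g\ot x)=(1\ot x+x\ot g)R.
\end{equation}
If $x\in\fh^+$, apply $\la\ot1$. Since $\la(x)=0$, we find $\la(g)\beta(\la,\cdot)x=x\beta(\la,\cdot)$ for all $\la$. This says $g=\beta(\cdot,\gamma)^{-1}$.

If $x\notin\fh^+$, the nonzero $\fh^+$-bimodule $(\fh^+x\fh^++\fh^+)/\fh^+$ has a one-dimensional quotient. So there are $\la,\mu\in X$ and a functional $\tau$, vanishing on $\fh^+$, with $\tau(axa')=\la(a)\mu(a')$ for $a,a'\in\fh^+$. Necessarily $\la=\mu+\gamma$. Applying $\tau\ot1$ to \eqref{Rx} gives $\beta(\la,\cdot)=g\,\beta(\mu,\cdot)$. This says $g=\beta(\gamma,\cdot)$.

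Taking $x=e_i$ and $x=\bar f_i$, we see that each of $\w_i,\w_i'$ equals $\beta(\cdot,\al_i)^{-1}$ or $\beta(\al_i,\cdot)$. As $\w_i\ne\w_i'$, either \eqref{adapted} holds at $i$, or it holds there with $\w_i$ and $\w_i'$ interchanged. The latter means that the Cartan part of $R_{21}^{-1}$ satisfies \eqref{adapted} at $i$. If $i$ is of the first kind and $j$ of the second, then $q_{ij}=\beta(\al_j,\al_i)^{-1}=q_{ji}^{-1}$. By connectedness, all indices are of the same kind.
\end{proof}

\section{Drinfel'd doubles}

We need three facts about a finite tensor category $\cB$. An algebra in $\cB$ is \emph{simple} if it is nonzero and has no nonzero proper ideal in $\cB$. A module over a commutative algebra in a braided category is \emph{local} if its action is unchanged by the double braiding.
\begin{itemize}
\item[(F1)] If $S$ is a simple algebra in $\cB$, then the category ${}_S\cB_S$ of bimodules is a finite tensor category with the same Frobenius--Perron dimension as $\cB$ (\cite{CSZ}, with \cite{EO}). The functor $Z\mapsto Z\ot S$ is a braided equivalence $\cZ(\cB)\to\cZ({}_S\cB_S)$ \cite{Sc}.
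\item[(F2)] Let $L(\cB)$ be the image of the unit object under the right adjoint of the forgetful functor $\cZ(\cB)\to\cB$. It is a commutative algebra, $\Hom(\mathbf 1,L(\cB))=\K$, and $\FP L(\cB)=\FP\cB=(\FP\cZ(\cB))^{1/2}$. Every local $L(\cB)$-module is a direct sum of copies of $L(\cB)$ (\cite{EGNO,SY1,SY2}).
\item[(F3)] If $C$ is a commutative separable algebra in $\cZ(\cB)$ that is simple in $\cB$, then the $C$-modules in $\cB$ form a finite tensor category, whose center is the braided category of local $C$-modules in $\cZ(\cB)$ \cite[Cor.~4.5]{Sc}.
\end{itemize}

Each of the three properties in the next theorem implies factorizability. So by Theorem \ref{fact}, the theorem describes \emph{all} pointed Hopf algebras having these properties. Let $X_{\rm l}=\{\la\mid\beta(\la,\cdot)=1\}$ and $X_{\rm r}=\{\la\mid\beta(\cdot,\la)=1\}$.

\begin{theorem}\label{main}
Let $(H,R)=(u(X,\beta,\al),R_\beta)$ with $Q$ nondegenerate.
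\begin{enumerate}
\item $(H,R)$ is a Drinfel'd double if and only if $X=X_{\rm l}\oplus X_{\rm r}$.
\item $(H^J,R^J)$ is a Drinfel'd double for some twist $J\in\K G\ot\K G$ if and only if $Q$ is hyperbolic.
\item $\Rep H$ is braided equivalent to the center of a finite tensor category if and only if $X$ has a Lagrangian subgroup.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The element $\beta\in\K G\ot\K G$ has rank $|X|/|X_{\rm l}|=|X|/|X_{\rm r}|$. By the triangular decomposition, $R=\Theta\beta$ has rank $\dim H^+=N|X|/|X_{\rm l}|$. The map \eqref{radford} is onto and $\dim H=N^2|X|$, so it is bijective exactly when $|X_{\rm l}||X_{\rm r}|=|X|$. Nondegeneracy gives $X_{\rm l}\cap X_{\rm r}=0$, and (i) follows.

(ii) A twist in $\K G\ot\K G$ is a $2$-cocycle on $X$. It is cohomologous to a bicharacter, and cohomologous cocycles give isomorphic quasitriangular Hopf algebras. By Lemma \ref{twist} and (i), the question is whether some bicharacter $\beta'$ with quadratic form $Q$ has complementary radicals. If so, the radicals are Lagrangian. Conversely, suppose $X=\Lambda\oplus\Lambda'$ with both summands Lagrangian. Then $\beta'(\la+\la',\mu+\mu')=\langle\la,\mu'\rangle$, for $\la,\mu\in\Lambda$ and $\la',\mu'\in\Lambda'$, has quadratic form $Q$ and radicals $\Lambda'$ and $\Lambda$.

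(iii) Put $\cB=\Rep\fb$, and identify $\cZ(\cB)$ with $\Rep H\boxtimes\cP$ by Lemma \ref{split}. If $\Lambda$ is Lagrangian, then $\bigoplus_{\nu\in\Lambda}\K_\nu$, with the multiplication of a suitable twisted group algebra, is a commutative separable algebra in $\cP$. It is simple in $\cB$, and its local modules in $\cP$ are direct sums of copies of itself. Let $\cB_\Lambda$ be its category of modules in $\cB$. By (F3),
\begin{equation}\label{BLambda}
\cZ(\cB_\Lambda)\simeq\Rep H.
\end{equation}

Conversely, suppose $\Rep H\simeq\cZ(\cA)$, and let $C\in\Rep H$ correspond to $L(\cA)$. Then $\dim C=N|X|^{1/2}$. Choose a surjection $\pi:C\to S$ onto a simple algebra in $\cB$, and put $\cE={}_S\cB_S$. By (F1) we may regard $L=L(\cE)$ as a commutative algebra in $\cZ(\cB)$. It has dimension $\dim\fb=N|X|$, and
\begin{equation}\label{adj}
\Hom_{\cZ(\cB)}(Z,L)=\Hom_{\cE}(Z\ot S,S).
\end{equation}
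Let $c_M:M\ot C\to C\ot M$ be the half-braiding of $C$, and let $m$ be the product of $S$. Then $m(\pi\ot1)c_S=m(1\ot\pi)$ on $S\ot C$. Indeed, after composing with the surjection $\pi\ot1:C\ot C\to S\ot C$, this follows from the naturality of $c$ and the commutativity of $C$. Therefore $m(\pi\ot1):C\ot S\to S$ is a map of bimodules and of algebras in $\cE$. It corresponds under \eqref{adj} to an algebra map $C\to L$. Since $L$ is commutative, it is a local $C$-module.

Write $L=\bigoplus_\nu L_\nu\ot\K_\nu$ with $L_\nu\in\Rep H$. Each $L_\nu$ is a local $C$-module, so by (F2) it is a direct sum of copies of $C$. The number of copies is
\[
\dim\Hom_H(\K,L_\nu)=\dim\Hom_{\cZ(\cB)}(\K_\nu,L)=\dim\Hom_{\cE}(\K_\nu\ot S,S).
\]
The object $\K_\nu\ot S$ of $\cE$ is invertible. So this number is $1$ if $\nu$ belongs to the subgroup $\Lambda=\{\nu\mid\K_\nu\ot S\cong S\text{ in }\cE\}$, and $0$ otherwise. Hence $|\Lambda|=\dim L/\dim C=|X|^{1/2}$. A half-braiding is natural and is trivial on the unit object, so for $\nu\in\Lambda$ the braiding of $\K_\nu$ with itself is the identity. That braiding is $Q(\nu)^{-1}$. Thus $\Lambda$ is Lagrangian.
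\end{proof}

\begin{remark}
If $\cZ(\cA)\simeq\Rep H$, then $\cA$ has integral Frobenius--Perron dimensions, and so is the module category of a quasi-Hopf algebra \cite[Ch.~6]{EGNO}. Thus (iii) also determines when $H$ is a twist of the double of a quasi-Hopf algebra.
\end{remark}

\section{Two-parameter quantum groups}

Let $\theta$ be a primitive $\ell$th root of unity, $\ell>1$, and write $\Z_\ell=\Z/\ell\Z$. Let $A$ be an $m\times m$ matrix over $\Z_\ell$ such that $q_{ij}=\theta^{A_{ij}}$ has a connected graph and a finite-dimensional Nichols algebra. Take $G$ to be the free $\Z_\ell$-module with basis $\w_1,\dots,\w_m,\w_1',\dots,\w_m'$, and define the $\al_j$ by \eqref{qij}. We denote the resulting Hopf algebra by $\fu_A$, and its subalgebra generated by the $e_i$ and $\w_i$ by $\fb_A$. This construction gives the restricted two-parameter and multiparameter quantum groups of all types.

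\begin{theorem}\label{multi}
The Hopf algebra $\fu_A$ is isomorphic to a Drinfel'd double if and only if $A$ is invertible, and then $\fu_A\cong D(\fb_A)$. In general, the following are equivalent:
\begin{enumerate}
\item $\fu_A$ has an $R$-matrix;
\item $\ker A\cap\ker A^t=0$ in $\Z_\ell^m$;
\item $\fu_A\cong D(\fb_A)^J$ for some bicharacter $J$.
\end{enumerate}
Hence they are also equivalent to each of these: $\fu_A$ has a factorizable $R$-matrix; some twist of $\fu_A$ is a double; $\Rep\fu_A$ is tensor equivalent to a center.
\end{theorem}

\begin{proof}
Assume (i). By Proposition \ref{anyR} we may suppose that the Cartan part $\beta$ of $R$ is adapted. For $v\in\Z_\ell^m$ put $\al_v=\sum_jv_j\al_j$. Then
\begin{equation}\label{av}
\al_v(\w_i)=\theta^{(Av)_i},\qquad \al_v(\w_i')=\theta^{-(A^tv)_i},\qquad
\beta(\al_v,\cdot)=\prod_j(\w_j')^{v_j}.
\end{equation}
If $Av=A^tv=0$, then $\al_v=0$, and the last equation gives $v=0$. This proves (ii).

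Suppose moreover that $R$ comes from an isomorphism with a double, so that $H^+\cap H^-=\K$. By \eqref{cartan}, $\w_i\in H^+$ and $\w_i'\in H^-$. Hence $G\cap H^+$ is generated by the $\w_i$. If $Av=0$, then $\al_v$ is trivial on this group, which contains every $\beta(\cdot,\mu)$. So $\beta(\al_v,\cdot)=1$, and again $v=0$. Thus $A$ is invertible.

Now assume (ii). In the description \eqref{double} of $D(\fb_A)$ we have $\tilde X=\Z_\ell^m\oplus\Z_\ell^m$. Write its elements as $[w,v]=(w+Av,-v)$. Then $\tilde\al_j=[0,\epsilon_j]$, where $\epsilon_j$ is the $j$th unit vector, and $\tilde\beta([w,v],[w',v'])=\theta^{-(w+Av)\cdot v'}$. For an $m\times m$ matrix $T$, let
\[
J([w,v],[w',v'])=\theta^{-Tw\cdot v'}.
\]
By Lemma \ref{twist}, $D(\fb_A)^J=u(\tilde X,\tilde\beta^J,\tilde\al)$. The elements $\check\w_j,\check\w_j'$ attached to $\tilde\beta^J$ by \eqref{adapted} take the values
\[
[w,v](\check\w_j)=\theta^{((1-T)w+Av)_j},\qquad
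[w,v](\check\w_j')=\theta^{-(Tw+A^tv)_j}.
\]
In particular $\tilde\al_j(\check\w_i)=\theta^{A_{ij}}$. So $D(\fb_A)^J\cong\fu_A$ as soon as these $2m$ elements form a basis, that is, as soon as
\[
\det\begin{pmatrix}1-T&A\\ T&A^t\end{pmatrix}=\det\big(A^t-T(A+A^t)\big)
\]
is a unit. If $A$ is invertible, $T=0$ will do. In general we use the argument showing that matrix rings over a field have stable rank one. Let $p$ be a prime dividing $\ell$. Condition (ii) persists modulo $p$, since a common null vector $v$ modulo $p$ gives the common null vector $(\ell/p)v$. So modulo $p$, $A^t$ is injective on $\ker(A+A^t)$, and agrees there with an invertible matrix $W$. Then $A^t-W=T_p(A+A^t)$ for some $T_p$. Choosing $T\equiv T_p$ modulo each $p$ proves (iii).

Finally, (iii) implies each of the three further properties, and each of them implies (i).
\end{proof}

Let $r\neq s$ be roots of unity. Write $r=\theta^y$ and $s=\theta^z$, where $\ell$ is the order of the group they generate, so $\gcd(y,z,\ell)=1$. Define $\fu_{r,s}(\fsl_n)=\fu_A$, where $m=n-1$ and the nonzero entries of $A$ are
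\[
A_{ii}=y-z,\qquad A_{i,i+1}=z,\qquad A_{i+1,i}=-y.
\]
After rescaling the $f_i$, this is a quotient of the algebra $U_{r,s}(\fsl_n)$ of \cite{BW1}. It is the restricted quantum group of \cite{BW2} when $rs^{-1}$ has order $\ell>2$. The leading $k\times k$ minor of $A$ is
\[
d_k=y^k-y^{k-1}z+\dots+(-z)^k=y\,d_{k-1}+(-z)^k,\qquad d_0=1.
\]

\begin{corollary}\label{sln}
$\fu_{r,s}(\fsl_n)$ is a Drinfel'd double if and only if $\gcd(d_{n-1},\ell)=1$. It is a twist of a double if and only if it has an $R$-matrix, and this happens if and only if
\[
\gcd(n,\,y+z,\,\ell)=1,\quad\text{and in addition}\quad \gcd(y-z,\,\ell)=1\ \text{ when $n$ is even}.
\]
\end{corollary}

\begin{proof}
We test condition (ii) of Theorem \ref{multi} modulo each prime $p\mid\ell$. Write $A=yE^t-zE$, where $E$ is the identity matrix with entries $E_{i,i+1}=-1$ added. If $p\nmid y^2-z^2$, then $yA^t+zA=(y^2-z^2)E$ is invertible, and (ii) holds. Otherwise $p\nmid y$ and $A^t\equiv\pm A$, so (ii) says that $A$ is invertible. If $p\mid y+z$, then $\det A\equiv ny^{n-1}$. If $p\mid y-z$, then $\det A\equiv y^{n-1}$ for odd $n$, and $\det A\equiv0$ for even $n$.
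\end{proof}

For example, if $\ell=7$, then $\fu_{\theta,\theta^3}(\fsl_3)$ is a twist of a double but is not itself a double.

For $\fu_{r,s}(\fgl_n)$, take $G$ to be the free $\Z_\ell$-module with basis $a_i,b_i$ $(1\le i\le n)$. As in \cite{BW1}, for $1\le j<n$ put
\[
\w_j=a_jb_{j+1},\qquad \w_j'=a_{j+1}b_j,\qquad
\al_j(a_i)=r^{\delta_{i,j}-\delta_{i,j+1}},\qquad \al_j(b_i)=s^{\delta_{i,j}-\delta_{i,j+1}}.
\]

\begin{theorem}\label{gln}
For all roots of unity $r\ne s$, $\fu_{r,s}(\fgl_n)$ is the Drinfel'd double of its Hopf subalgebra generated by the $e_j$, the $\w_j$, and $a_n$.
\end{theorem}

\begin{proof}
We have $G=\Gamma\times\Gamma'$, where $\Gamma$ has basis $\w_1,\dots,\w_{n-1},a_n$ and $\Gamma'$ has basis $\w_1',\dots,\w_{n-1}',b_n$. For $t\in\Z_\ell$, define a pairing $P$ on $\Gamma\times\Gamma'$ by
\[
P(g,\w_j')=\al_j(g),\qquad P(\w_j,g')=\al_j(g')^{-1},\qquad P(a_n,b_n)=\theta^t.
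\]
These rules are consistent by \eqref{qij}. (The pairing of \cite[(2.3)]{BW1} has $t=0$.) If $P$ is nondegenerate, it identifies $\Gamma'$ with $\hat\Gamma$ and our datum with \eqref{double}, which proves the theorem.

The matrix of exponents of $P$ is $A$ bordered by a last column $(0,\dots,0,z,t)^t$ and a last row $(0,\dots,0,-y,t)$. Its determinant is $t\,d_{n-1}+yz\,d_{n-2}$. Let $p\mid\ell$ be prime. If $p\nmid d_{n-1}$, some $t$ makes this nonzero modulo $p$. If $p\mid d_{n-1}$, then $p\nmid yz$, because $p$ does not divide both $y$ and $z$. The equation $d_{n-1}=yd_{n-2}+(-z)^{n-1}$ then gives $p\nmid d_{n-2}$, and every $t$ works. The Chinese remainder theorem completes the proof.
\end{proof}

\subsection*{One-parameter quantum groups}
Let $\fg$ be a simple Lie algebra of rank $m$, and let $c$ be the determinant of its symmetrized Cartan matrix $(c_{ij})$. Let $q$ have odd order $\ell>1$ prime to $c$. Lusztig's $\fu_q(\fg)$ is $u(X,\beta,\al)$, where $X=\Z_\ell^m$ has basis $\al_1,\dots,\al_m$ and $\beta(\al_i,\al_j)=q^{-c_{ij}}$. Call a prime $p\mid\ell$ \emph{split} if $m$ is even and $(-1)^{m/2}c$ is a square modulo $p$.

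\begin{corollary}\label{lusztig}
$\Rep\fu_q(\fg)$ is tensor equivalent to a center if and only if every prime factor of $\ell$ that is not split occurs to an even power. Some twist in $\K G\ot\K G$ makes $\fu_q(\fg)$ a double if and only if every prime factor of $\ell$ is split.
\end{corollary}

\begin{proof}
The only adapted bicharacter is $\beta$. By Proposition \ref{anyR}, every $R$-matrix has Cartan part $\beta^{\pm1}$. By Theorems \ref{fact} and \ref{main}, we must decide when $Q$ has a Lagrangian subgroup and when it is hyperbolic. We may treat each primary component $Y=\Z_{p^k}^m$ separately. Unimodular quadratic forms over $\Z_{p^k}$, $p$ odd, are classified by rank and discriminant, so $Y$ is hyperbolic exactly when $p$ is split. If $k$ is even, $p^{k/2}Y$ is Lagrangian. If $k$ is odd, $Y_0=p^{(k+1)/2}Y$ is isotropic, and $Y$ has a Lagrangian subgroup if and only if $Y_0^\perp/Y_0$ does. This quotient is $\Z_p^m$ with the form $(c_{ij})$ up to a scalar, and it has one exactly when $p$ is split.
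\end{proof}

In odd rank, the sufficient condition of \cite{EG} is therefore necessary. On the other hand, $\fu_q(E_8)$ is a twist of the double of a Hopf algebra for every odd $\ell>1$.

\section{Twists outside the group algebra}

We now show that the restriction on $J$ in Theorem \ref{main}(ii) cannot be dropped. Let $\zeta$ be a primitive fourth root of unity. On $X=\Z_4^6$ put
\begin{gather*}
\beta(\la,\mu)=\zeta^{\la_1\mu_1+\la_1\mu_2+\la_2\mu_2+\la_3\mu_5+\la_4\mu_6},\\
\begin{aligned}
\al_1&=(1,0,1,0,1,0), & \al_2&=(1,2,1,0,-1,0),\\
\al_3&=(0,1,0,1,-1,1), & \al_4&=(2,-1,0,1,1,-1).
\end{aligned}
\end{gather*}
Then $q_{13}=q_{31}=q_{24}=q_{42}=1$, and all other $q_{ij}$ are $-1$. So $\Nic(V)$ has relations $e_i^2=0$ and $e_ie_j=q_{ij}e_je_i$, and $N=16$. The Gram determinant of $\langle\,,\rangle$ is odd, so $Q$ is nondegenerate. It is not hyperbolic. Indeed, a Lagrangian direct summand would be free of rank $3$, and its image in $\Z_2^6$ would be a three-dimensional space on which $\la_1^2+\la_1\la_2+\la_2^2+\la_3\la_5+\la_4\la_6$ vanishes. But this form over $\Z_2$ has Witt index $2$.

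\begin{theorem}\label{example}
For these data, $(u(X,\beta,\al),R_\beta)$ is a twist of the Drinfel'd double of a Hopf algebra of dimension $2^{10}$.
\end{theorem}

We will find a tensor category with center $\Rep u(X,\beta,\al)$ and a module category of rank one over it. The algebras used are similar to those that describe module categories over Taft algebras and supergroups in \cite{EO}. The subgroups
\[
\Lambda=\{\la\mid\la_1,\la_2\text{ even},\ \la_5=\la_6=0\},\qquad
\Lambda'=\{\la\mid\la_1,\la_2\text{ even},\ \la_3=\la_4=0\}
\]
have order $2^6$, and $\beta$ is trivial on each of them. The intersection $F=\Lambda\cap\Lambda'$ has order $4$, and
\begin{equation}\label{config}
\al_i+\al_{i+1}\in\Lambda,\quad \al_{i+1}-\al_i\in\Lambda'\quad(i=1,3),\qquad
X=\Lambda+\Lambda'+\Z\al_1+\Z\al_3.
\end{equation}

Let $S$ be generated by the group algebra of $\Lambda$, with basis $\{t_\la\}$, and by $x_1,\dots,x_4$, subject to
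\[
t_\la x_i=\la(\w_i)x_it_\la,\qquad x_i^2=0,\qquad x_ix_j-q_{ij}x_jx_i=t_{ij}\quad(i<j).
\]
Here $t_{i,i+1}=t_{-\al_i-\al_{i+1}}$ for $i=1,3$, and the other $t_{ij}$ are $0$. For $i=1,3$ we have $t_{i,i+1}x_k=q_{ki}q_{k,i+1}x_kt_{i,i+1}$, and $\la(\w_i\w_{i+1})=1$ for $\la\in\Lambda$. These identities resolve all overlaps in the diamond lemma. So $S$ has basis $\{x_Yt_\la\}$, where $x_Y$ is the ordered product over $Y\subseteq\{1,2,3,4\}$, and $\dim S=2^{10}$.

Let $S'$ be generated by the group algebra of $\Lambda'$, with basis $\{t_\mu\}$, and by $w_1,w_3$, subject to
\[
t_\mu w_i=\mu(\w_i)w_it_\mu,\qquad w_i^2=0,\qquad w_1w_3=w_3w_1.
\]
Then $\dim S'=2^8$. For $i=1,3$, the element $\tau_i=t_{\al_{i+1}-\al_i}$ commutes with $w_i$ and anticommutes with the other $w_j$. Also $\mu(\w_i)=\mu(\w_{i+1})$ for $\mu\in\Lambda'$.

Give $t_\la$, $x_i$, $w_i$ the weights $\la$, $-\al_i$, $-\al_i$. Define
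\[
e_i.x_i=1\quad(1\le i\le4),\qquad e_i.w_i=1,\quad e_{i+1}.w_i=\tau_i\quad(i=1,3),
\]
let the $e_k$ act as $0$ on generators otherwise, and extend by $e_k.(aa')=(e_k.a)a'+(\w_k.a)(e_k.a')$. The identities just noted show that the relations of $S$ and $S'$ are preserved. For instance,
\[
e_2.w_1^2=\tau_1w_1-w_1\tau_1=0,\qquad e_2.(w_1w_3-w_3w_1)=\tau_1w_3+w_3\tau_1=0.
\]
The elements $e_i^2$ and $e_ie_j-q_{ij}e_je_i$ of $T(V)\#\K G$ are skew-primitive and kill the generators, so they act as $0$. Thus $S$ and $S'$ are algebras in $\cB=\Rep\fb$. The equation
\begin{equation}\label{central}
t_\nu a=\beta(\nu,\wt a)\,a\,t_\nu
\end{equation}
holds for weight vectors $a\in S$ when $\nu\in\Lambda$, and for weight vectors $a\in S'$ when $\nu\in\Lambda'$.

\begin{lemma}\label{bound}
Every nonzero $S$-$S'$-bimodule $M$ in $\cB$ has dimension at least $2^{16}$.
\end{lemma}

\begin{proof}
The subspace $M_0$ killed by all the $e_i$ is nonzero and is a sum of weight spaces. For $m\in M_0$, $e_i.(x_Ym)$ is $\pm x_{Y\setminus\{i\}}m$ if $i\in Y$, and $0$ otherwise. Hence the sum of the spaces $x_YM_0$ is direct, and $\dim M\ge16\dim M_0$. It suffices to show that all $2^{12}$ weights occur in $M_0$.

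Multiplication by the $t_\la$ on the left and the $t_\mu$ on the right shows that the set of weights of $M_0$ is stable under $\Lambda+\Lambda'$. Let $m\in M_0$ be nonzero of weight $\la$, and let $i=1$ or $3$. Then
\[
m'=mw_i-\la(\w_i)x_im-\la(\w_{i+1})x_{i+1}m\tau_i
\]
lies in $M_0$ and has weight $\la-\al_i$. If $m'$ were $0$, substituting twice for $mw_i$ would give
\[
0=mw_i^2=\la(\w_i\w_{i+1})(x_ix_{i+1}+x_{i+1}x_i)m\tau_i=\la(\w_i\w_{i+1})\,t_{i,i+1}\,m\,\tau_i.
\]
This is impossible, as $t_{i,i+1}$ and $\tau_i$ are invertible. The lemma now follows from \eqref{config}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Put $H=u(X,\beta,\al)$. By Lemma \ref{split}, the category $\cB_\Lambda$ of \eqref{BLambda} consists of the $\K\Lambda$-bimodules in $\cB$ satisfying \eqref{central} for $\nu\in\Lambda$. So $S$ is an algebra in $\cB_\Lambda$. It is simple, since a nonzero $\fb$-stable ideal contains a weight vector killed by all the $e_i$, and such a vector is a multiple of some $t_\la$. Let $\cE$ be the category of $S$-bimodules in $\cB_\Lambda$. By (F1) and \eqref{BLambda}, $\cZ(\cE)\simeq\Rep H$.

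Let $\cN$ be the category of $S$-$S'$-bimodules in $\cB$ satisfying \eqref{central} for $\nu\in F$. It is a module category over $\cE$ under $\ot_S$. On any $S$-$S'$-bimodule in $\cB$, the operators
\[
\sigma_\nu(m)=\beta(\nu,\wt m)^{-1}t_\nu\,m\,t_{-\nu}\qquad(\nu\in F)
\]
commute with $\fb$ and, by \eqref{central}, with $S$ and $S'$. They give a natural action of $F$, and $\cN$ consists of the bimodules on which it is trivial. The free bimodule $P=S\ot\fb\ot S'$ has dimension $2^{10+16+8}$, and $\Hom(P,M)\cong M$. For $\nu\ne0$, $\sigma_\nu$ shifts the index $\la$ of the basis vectors $x_Yt_\la$ of the first factor, so it has trace $0$ on $P$. Hence the fixed part $P^F$ has dimension $2^{32}$. It is a projective generator of $\cN$, and $\Hom(P^F,M)\cong M$ for $M\in\cN$.

So $\cN$ is the module category of the algebra $\End(P^F)^{\rm op}$ of dimension $2^{32}$. By Lemma \ref{bound}, a simple module for this algebra has dimension at least $2^{16}$. Therefore it is a full matrix algebra, and $\cN$ is equivalent to the category of vector spaces.

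The action on $\cN$ is thus a right exact monoidal functor from $\cE$ to vector spaces. Since $\cE$ is rigid, it is exact, and so is a fiber functor. By reconstruction, $\cE\simeq\Rep K$ for a Hopf algebra $K$, and $\Rep H\simeq\Rep D(K)$ as braided categories. Such an equivalence comes from a twist \cite[Ch.~5]{EGNO}. Finally, $(\dim K)^2=\dim H=2^{20}$.
\end{proof}

\begin{remark}
Keep the same $X$ and $\beta$, but take no simple roots. The resulting Hopf algebra is $(\K G,\beta)$. All of its twists lie in $\K G\ot\K G$, so none is a double by Theorem \ref{main}(ii), although $X$ has a Lagrangian subgroup. Thus, being a twist of the double of a Hopf algebra lies strictly between conditions (ii) and (iii) of Theorem \ref{main}, and is not determined by $(X,\beta)$.
\end{remark}

\begin{thebibliography}{EGNO}

\bibitem[AS]{AS} N. Andruskiewitsch and H.-J. Schneider, \emph{Pointed Hopf algebras}, New Directions in Hopf Algebras, MSRI Publ. 43, Cambridge Univ. Press, 2002, 1--68.

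\bibitem[An]{An} I. Angiono, \emph{On Nichols algebras of diagonal type}, J. Reine Angew. Math. 683 (2013), 189--251.

\bibitem[BPW]{BPW} G. Benkart, M. Pereira, and S. Witherspoon, \emph{Yetter--Drinfeld modules under cocycle twists}, arXiv:0908.1563.

\bibitem[BW1]{BW1} G. Benkart and S. Witherspoon, \emph{Two-parameter quantum groups and Drinfel'd doubles}, Algebr. Represent. Theory 7 (2004), 261--286; arXiv:math/0011064.

\bibitem[BW2]{BW2} G. Benkart and S. Witherspoon, \emph{Restricted two-parameter quantum groups}, Fields Inst. Commun. 40, Amer. Math. Soc., 2004, 293--318.

\bibitem[CSZ]{CSZ} K. Coulembier, M. Stroi\'nski, and T. Zorman, \emph{Simple algebras and exact module categories}, preprint, 2025.

\bibitem[EG]{EG} P. Etingof and S. Gelaki, \emph{The small quantum group as a quantum double}, J. Algebra 322 (2009), 2580--2585.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych, and V. Ostrik, \emph{Tensor Categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

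\bibitem[EO]{EO} P. Etingof and V. Ostrik, \emph{Finite tensor categories}, Mosc. Math. J. 4 (2004), 627--654.

\bibitem[G]{G} S. Gelaki, \emph{Some properties and examples of triangular pointed Hopf algebras}, Math. Res. Lett. 6 (1999), 563--572.

\bibitem[H]{H} I. Heckenberger, \emph{Lusztig isomorphisms for Drinfel'd doubles of bosonizations of Nichols algebras of diagonal type}, J. Algebra 323 (2010), 2130--2182.

\bibitem[HW1]{HW1} N. Hu and X. Wang, \emph{Convex PBW-type Lyndon basis and restricted two-parameter quantum group of type $G_2$}, arXiv:0811.0209.

\bibitem[HW2]{HW2} N. Hu and X. Wang, \emph{Convex PBW-type Lyndon bases and restricted two-parameter quantum groups of type $B$}, J. Geom. Phys. 60 (2010), 430--453.

\bibitem[LW]{LW} R. Laugwitz and C. Walton, \emph{Constructing non-semisimple modular categories with relative monoidal centers}, arXiv:2010.11872.

\bibitem[LO]{LO} S. Lentner and T. Ohrmann, \emph{Factorizable $R$-matrices for small quantum groups}, arXiv:1612.07960.

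\bibitem[Ma]{Ma} A. Masuoka, \emph{Construction of quantized enveloping algebras by cocycle deformation}, arXiv:0804.2517.

\bibitem[M]{M} S. Montgomery, \emph{Hopf Algebras and Their Actions on Rings}, CBMS Regional Conf. Ser. Math. 82, Amer. Math. Soc., 1993.

\bibitem[OU]{OU} V. Ostrik and A. Utiralova, \emph{A non-semisimple Witt class}, arXiv:2602.10519.

\bibitem[R]{R} D. E. Radford, \emph{Minimal quasitriangular Hopf algebras}, J. Algebra 157 (1993), 285--315.

\bibitem[Re]{Re} N. Reshetikhin, \emph{Multiparameter quantum groups and twisted quasitriangular Hopf algebras}, Lett. Math. Phys. 20 (1990), 331--335.

\bibitem[Sc]{Sc} P. Schauenburg, \emph{The monoidal center construction and bimodules}, J. Pure Appl. Algebra 158 (2001), 325--346.

\bibitem[Sh]{Sh} K. Shimizu, \emph{Non-degeneracy conditions for braided finite tensor categories}, Adv. Math. 355 (2019), 106778.

\bibitem[SY1]{SY1} K. Shimizu and H. Yadav, \emph{Commutative exact algebras and modular tensor categories}, preprint, 2024.

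\bibitem[SY2]{SY2} K. Shimizu and H. Yadav, \emph{Lagrangian algebras and Brauer--Picard groupoids of finite tensor categories}, arXiv:2611.40776.

\end{thebibliography}

\end{document}
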